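\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\se}{\sigma_{ess}}
\newcommand{\Ks}{\mathcal K^*_D}
\newcommand{\HG}{H^{1/2}(\Gamma)}
\newenvironment{pf}{\par\noindent{\bf Proof:} }
{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak}

\title{The essential spectrum of the Neumann-Poincar\'e operator
in 2D domains with corner: a short proof via dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Neumann-Poincar\'e (NP) operator governs the quasi-static resonances of
a plasmonic inclusion. For a planar inclusion with a corner, its essential
spectrum in the energy space is an interval determined by the angle. Perfekt
and Putinar proved this using Bergman spaces and conformal maps. Bonnetier
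and Zhang gave a second proof, using corner singularity functions and an
inf-sup estimate. We give a short proof that stays on the boundary. When the
two sides of a sector are unfolded onto a line, the double layer operator
becomes an average of dilations, and dilations preserve the $H^{1/2}$
seminorm of the line. The spectrum of the sector can be read off from this,
and one cut-off function transfers it to the inclusion.
\end{abstract}

\section{Introduction}

A small metallic particle in a dielectric medium resonates at certain
negative values of its permittivity. In the quasi-static regime, layer
potentials identify these values with the spectrum of the NP operator $\Ks$
of the particle $D$, acting on densities of finite energy. For a smooth
particle this operator is compact. A corner of angle $0<\alpha<\pi$ on a
planar particle creates an interval of essential spectrum:
\begin{equation}\label{main}
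\se(\Ks)=[\lambda_-,\lambda_+],\qquad
\lambda_+=-\lambda_-=\frac12\Big(1-\frac{\alpha}{\pi}\Big).
\end{equation}

This result is due to Perfekt and Putinar~\cite{PP2}, who treat all
$\mathcal C^2$ curvilinear polygons. They replace the NP operator by the
anti-linear Ahlfors-Beurling transform on a Bergman space and diagonalize
that transform on a sector. A M\"obius map takes them to a lens (a case also
solved in~\cite{KLY}). They reach a general corner by localization and by
the conformal perturbation results of~\cite{PP1}.

Bonnetier and Zhang~\cite{BZ} derive~(\ref{main}) from the transmission
problem, for one corner with straight sides. For one inclusion, they analyze
a dispersion relation and truncate the resulting singular solutions. For the
other, they fold the problem into an elliptic system and prove an inf-sup
condition. Well-posedness in the Fredholm sense outside the critical
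interval can also be obtained by T-coercivity~\cite{BCC}. Mellin analysis on
each side of the corner yields much finer spectral information~\cite{P2},
but it is delicate in $H^{1/2}$, where Hardy's inequality fails and the two
sides have to be matched at the vertex.
\medskip

Our aim is to prove~(\ref{main}) without these tools. We do not separate the
two sides of the sector, but regard them as a single line. The double layer
operator then reads
\[
g\;\longmapsto\;\int_\R m(t)\,g(-e^t\,\cdot)\,dt,
\]
where $m$ is positive and even and has integral $\lambda_+$. The exponent
$1/2$ is now an advantage, since every map $g\mapsto g(c\,\cdot)$ preserves
the $H^{1/2}$ seminorm. The bound $\lambda_+$ is thus the triangle
inequality, and the whole interval is filled because $\hat m$ passes
continuously from $\lambda_+$ to $0$. We never compute $\hat m$.

Several ingredients come from earlier work. The convolution structure of the
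kernel on a sector is classical~\cite{FJL,CS}. The closest argument is that
of~\cite{PP2}, where the Ahlfors-Beurling transform, composed with a
conjugation, is written as an average of unitary dilations of the Bergman
space. That paper also localizes with cut-off functions, but it expressly
avoids the double layer operator on the unbounded boundary. In three
dimensions, homogeneous Sobolev spaces on wedges and cones, and the transfer
of Weyl sequences to bounded domains, appear in~\cite{P1,LP}. That dilation
invariance makes the spectrum essential is used, for instance,
in~\cite{CHPV}. What we add is the observation that the averaging can be
done directly in the flat $H^{1/2}$ seminorm of the unfolded boundary, so
that no other realization of the operator is needed.
\medskip

Section~2 fixes the setting and passes from $\Ks$ to the double layer
operator. Section~3 studies the sector and compares it with $D$. The two
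inclusions in~(\ref{main}) are proved in Sections~4 and~5. At the end of
Section~5 we check that the argument also covers the curvilinear polygons
of~\cite{PP2}.

\section{The Neumann-Poincar\'e operator and the double layer operator}

We work in the setting of~\cite{BZ}. Let $\Omega\subset\R^2\simeq\C$ be a
smooth bounded open set, and let $D$ be a connected inclusion with
$\overline D\subset\Omega$. Its boundary $\Gamma$ is of class $\mathcal C^2$
except at the origin, and for some $R_0>0$ and $0<\alpha<\pi$,
\[
D\cap B_{R_0}=\{re^{i\theta}:\ 0<r<R_0,\ |\theta|<\alpha/2\}.
\]
We write $\nu$ for the outer normal, $\tau=i\nu$ for the unit tangent, and
$\partial_x$ for the arclength derivative in the variable $x$. The Dirichlet
Green function of $\Omega$ is $P(x,y)=\frac1{2\pi}\ln|x-y|+R(x,y)$, where
$R$ is symmetric and smooth in $\Omega\times\Omega$. The NP operator
\[
\Ks\varphi(x)=\int_\Gamma\frac{\partial P}{\partial\nu_x}(x,y)\,
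\varphi(y)\,d\sigma(y)
\]
is bounded on $H^{-1/2}(\Gamma)$. We consider it on the invariant subspace
$H^{-1/2}_0(\Gamma)$ of densities with mean zero, where it is self-adjoint
for the energy inner product.

It is more convenient to use the free-space double layer operator
\[
Kf(x)=\int_\Gamma k(x,y)f(y)\,d\sigma(y),\qquad
k(x,y)=\frac{(y-x)\cdot\nu_y}{2\pi|x-y|^2}.
\]
In complex notation,
\begin{equation}\label{kernel}
k(x,y)=\frac1{2\pi}\,\mathrm{Im}\,\frac{\tau_y}{y-x},\qquad
\partial_xk(x,y)=\frac1{2\pi}\,\mathrm{Im}\,\frac{\tau_x\tau_y}{(y-x)^2}.
\end{equation}

The essential spectrum $\se(A)$ of an operator $A$ is the set of $\lambda$
for which $A-\lambda$ is not Fredholm. We use two classical facts.
\begin{itemize}
\item On the boundary of any bounded Lipschitz domain, $K$ is bounded on
$\HG$ and is self-adjoint for an equivalent inner product. This is Plemelj's
symmetrization by the single layer operator; see~\cite{KPS,McLean,PP1}.

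\item (Weyl's criterion~\cite{BS}.) If $A$ is bounded and self-adjoint, then
$\se(A)$ is real, and $\lambda\in\se(A)$ if and only if there is a
\emph{singular Weyl sequence}:
\[
f_n\rightharpoonup0,\qquad \inf_n\|f_n\|>0,\qquad (A-\lambda)f_n\to0.
\]
\end{itemize}
These three conditions are the same for all equivalent norms, so for $K$ we
may test them in the usual norm of $\HG$.

The errors that arise below are handled by a standard estimate.

\begin{lemma}\label{lem_kernel}
Let $e$ be a measurable kernel on $\Gamma\times\Gamma$. Assume that for
a.e.\ $y$, $e(\cdot,y)$ is locally Lipschitz on $\Gamma\setminus\{y\}$, and
that
\begin{equation}\label{bounds}
|e(x,y)|\le C,\qquad |\partial_xe(x,y)|\le\frac{C}{|x-y|}.
\end{equation}
Then the integral operator with kernel $e$ is compact on $\HG$.
\end{lemma}

\begin{pf}
Let $x,x'$ be joined by an arc of length $h$. Using the first bound when
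$|x-y|\le2h$ and the second one otherwise, we find
\[
|e(x,y)-e(x',y)|\le C\min\big(1,\,h/|x-y|\big).
\]
As a function of $y$, the right-hand side has $L^{4/3}(\Gamma)$ norm
$O(h^{3/4})$. By H\"older's inequality, the operator is bounded from
$L^4(\Gamma)$ to $\mathcal C^{0,3/4}(\Gamma)$. The latter space embeds
continuously in $\HG$, which embeds compactly in $L^4(\Gamma)$.
\end{pf}

\begin{proposition}\label{prop_same}
The operators $\Ks$ on $H^{-1/2}_0(\Gamma)$ and $K$ on $\HG$ have the same
essential spectrum.
\end{proposition}

\begin{pf}
The transpose of $\Ks:H^{-1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ has kernel
$k+\partial R/\partial\nu_y$. By Lemma~\ref{lem_kernel}, it differs from $K$
by a compact operator. The Fredholm property is unaffected by transposition,
by compact perturbations, and by restriction to a closed invariant subspace
of codimension one.
\end{pf}

\section{The double layer operator near the corner}

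\subsection{The infinite sector}

Let $W$ be the boundary of the sector $|\theta|<\alpha/2$. We identify $W$
with $\R$ through the arclength parametrization
\[
\gamma_0(s)=s\,e^{-i\alpha/2}\quad(s\ge0),\qquad
\gamma_0(s)=|s|\,e^{i\alpha/2}\quad(s\le0),
\]
and denote by $K_W$ the operator on $W$ with kernel~(\ref{kernel}). This
kernel vanishes when $x$ and $y$ lie on the same side. When they lie on
opposite sides,
\[
k(x,y)=\frac1{2\pi}\,\frac{|x|\sin\alpha}{|x|^2-2|x||y|\cos\alpha+|y|^2}.
\]
The substitution $|y|=e^t|x|$ gives
\begin{equation}\label{average}
K_Wg(s)=\int_\R m(t)\,g(-e^ts)\,dt,\qquad
m(t)=\frac{\sin\alpha}{4\pi(\cosh t-\cos\alpha)}.
\end{equation}
The weight $m$ is positive and even, it is $O(e^{-|t|})$, and
\[
\int_\R m(t)\,dt
=\frac1{2\pi}\arctan\frac{e^t-\cos\alpha}{\sin\alpha}\,
\bigg|_{t=-\infty}^{t=+\infty}
=\frac{\pi-\alpha}{2\pi}=\lambda_+.
\]
With $\hat g(\xi)=\int g(s)e^{-is\xi}\,ds$, we set
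\[
[g]^2=\int_\R|\xi|\,|\hat g(\xi)|^2\,d\xi,\qquad
\|g\|^2_{H^{1/2}(\R)}=\|g\|_{L^2}^2+[g]^2.
\]
For every real $c\ne0$,
\begin{equation}\label{scale}
[g(c\,\cdot)]=[g],\qquad \|g(c\,\cdot)\|_{L^2}=|c|^{-1/2}\|g\|_{L^2}.
\end{equation}

\begin{proposition}\label{prop_sector}
The operator $K_W$ is bounded on $H^{1/2}(\R)$. Moreover,
\begin{itemize}
\item[(i)] $[K_Wg]\le\lambda_+[g]$ for all $g\in H^{1/2}(\R)$;
\item[(ii)] for every $\lambda\in[\lambda_-,\lambda_+]$ and $\delta>0$,
there is $g\in\mathcal C_c^\infty(\R)$ such that
$[(K_W-\lambda)g]<\delta\,[g]$.
\end{itemize}
\end{proposition}

\begin{pf}
Since $\int m=\lambda_+$ and $\int m(t)e^{-t/2}dt<\infty$, boundedness
and~(i) follow from~(\ref{average}), (\ref{scale}) and Minkowski's
inequality.

The function $\hat m$ is real and continuous, equals $\lambda_+$ at $0$, and
tends to $0$ at infinity. Hence $|\lambda|$ lies in the closure of its
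range. By Plancherel's theorem and density, there is
$G\in\mathcal C_c^\infty(\R)$ such that
\[
\big\|m*G-|\lambda|G\big\|_{L^2}<\delta\,\|G\|_{L^2}.
\]
Write $\lambda=\varepsilon|\lambda|$ with $\varepsilon=\pm1$, and define a
Schwartz function $g$ by
\[
\hat g(\xi)=\xi^{-1}G(\ln\xi),\qquad
\hat g(-\xi)=\varepsilon\,\hat g(\xi),\qquad \xi>0.
\]
By~(\ref{average}), $K_Wg$ has the same parity as $g$, and for $\xi>0$,
\[
\widehat{K_Wg}(\xi)=\int_\R m(t)\,e^{-t}\,\hat g(-e^{-t}\xi)\,dt
=\varepsilon\,\xi^{-1}(m*G)(\ln\xi).
\]
It follows that
\[
[(K_W-\lambda)g]^2=2\,\big\|m*G-|\lambda|G\big\|_{L^2}^2
<2\delta^2\|G\|_{L^2}^2=\delta^2[g]^2.
\]
This strict inequality persists when $g$ is replaced by a function of
$\mathcal C_c^\infty(\R)$ close enough to it in $H^{1/2}(\R)$.
\end{pf}

Although we do not need it, (\ref{average}) also displays the generalized
eigenfunctions $|s|^{i\omega}$ and $\mathrm{sgn}(s)|s|^{i\omega}$, with
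eigenvalues $\hat m(\omega)$ and $-\hat m(\omega)$. They are the boundary
counterparts of the singular solutions used in~\cite{BZ}.

\subsection{Comparing the inclusion with the sector}

The curves $\Gamma$ and $W$ share the arc $-R_0<s<R_0$. Fix $0<\rho<R_0$ and
a function $\chi\in\mathcal C_c^\infty(-\rho,\rho)$ equal to $1$ near $0$,
and let
\[
X=\{g\in H^{1/2}(\R):\ \mathrm{supp}\,g\subset[-\rho,\rho]\}.
\]
Extending by zero, we regard $\chi$ and the elements of $X$ as functions on
either curve. We have the equivalence of norms
\begin{equation}\label{equiv}
\|g\|_{\HG}\;\simeq\;\|g\|_{H^{1/2}(\R)}\;\simeq\;[g],\qquad g\in X.
\end{equation}
The first equivalence holds because $s$ is a bi-Lipschitz chart of $\Gamma$.
For the second, recall that $[g]^2$ is a constant multiple of
$\iint|g(s)-g(s')|^2|s-s'|^{-2}ds\,ds'$. The region $|s|<\rho$,
$2\rho<s'<3\rho$ of this integral controls $\|g\|_{L^2}^2$.

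\begin{lemma}\label{lem_away}
The operator $(1-\chi)K$ is compact on $\HG$. The operator $(1-\chi)K_W$ is
bounded from $L^1(\R)$ to $H^1(\R)$.
\end{lemma}

\begin{pf}
If $x$ and $y$ lie on a compact $\mathcal C^2$ arc, then $\tau_x$ and
$\tau_y$ both equal $\pm(y-x)/|y-x|+O(|x-y|)$, with the same sign. Thus
\[
\frac{\tau_y}{y-x}=\frac{\pm1}{|x-y|}+O(1),\qquad
\frac{\tau_x\tau_y}{(y-x)^2}=\frac1{|x-y|^2}+O\Big(\frac1{|x-y|}\Big).
\]
The leading terms are real, so by~(\ref{kernel}) the kernel $k$
satisfies~(\ref{bounds}) on such an arc. It clearly also does so when
$|x-y|$ is bounded below. As $1-\chi$ vanishes near the corner,
Lemma~\ref{lem_kernel} applies to $(1-\chi(x))k(x,y)$.

On $W$, only points on opposite sides contribute, and they satisfy
$|x-y|\ge|x|\sin(\alpha/2)$. Hence~(\ref{kernel}) gives, for $s\neq0$,
\[
|K_Wg(s)|\le C|s|^{-1}\|g\|_{L^1},\qquad
|(K_Wg)'(s)|\le C|s|^{-2}\|g\|_{L^1}.
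\]
Both bounds are square integrable on the support of $1-\chi$.
\end{pf}

\begin{proposition}\label{prop_transfer}
Let $\lambda\in\R$ and let $g_n\rightharpoonup0$ weakly in $X$. Then
\[
\|(K-\lambda)g_n\|_{\HG}\to0
\quad\Longleftrightarrow\quad
[(K_W-\lambda)g_n]\to0.
\]
\end{proposition}

\begin{pf}
The two kernels agree on the common arc, so $\chi Kg_n=\chi K_Wg_n$. Setting
$h_n=\chi Kg_n-\lambda g_n\in X$, we have
\begin{align*}
(K-\lambda)g_n&=h_n+(1-\chi)Kg_n &&\text{on }\Gamma,\\
(K_W-\lambda)g_n&=h_n+(1-\chi)K_Wg_n &&\text{on }W.
\end{align*}
By Rellich's theorem, $g_n\to0$ in $L^1$. Lemma~\ref{lem_away} then shows
that the last terms tend to $0$ in $\HG$ and in $H^1(\R)$ respectively. In
view of~(\ref{equiv}), both assertions are equivalent to $[h_n]\to0$.
\end{pf}

\section{Construction of singular Weyl sequences by dilation}

\begin{theorem}\label{thm_in}
Every $\lambda\in[\lambda_-,\lambda_+]$ belongs to $\se(\Ks)$.
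\end{theorem}

\begin{pf}
Proposition~\ref{prop_sector}(ii) provides $g_n\in\mathcal C_c^\infty(\R)$
such that
\[
[g_n]=1,\qquad [(K_W-\lambda)g_n]\to0.
\]
Dilations commute with $K_W$ and preserve the seminorm, so we may replace
$g_n$ by $g_n(c_n\,\cdot)$. Choosing $c_n$ large, we obtain $g_n\in X$ and
$\|g_n\|_{L^2}\le1/n$. By~(\ref{equiv}), the norms $\|g_n\|_{\HG}$ are
bounded above and below. Since $g_n\to0$ in $L^2$, it follows that
$g_n\rightharpoonup0$. Proposition~\ref{prop_transfer} gives
$(K-\lambda)g_n\to0$ in $\HG$. Thus $(g_n)$ is a singular Weyl sequence for
$K$, and Proposition~\ref{prop_same} concludes the proof.
\end{pf}

\section{Determination of the essential spectrum}

\subsection{The reverse inclusion}

We can now prove the main theorem of~\cite{BZ}.

\begin{theorem}\label{thm_main}
In the setting of Section~2, $\se(\Ks)=[\lambda_-,\lambda_+]$.
\end{theorem}

\begin{pf}
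By Theorem~\ref{thm_in} and Proposition~\ref{prop_same}, it remains to rule
out a singular Weyl sequence $(f_n)$ for $K$ at a real $\lambda$ with
$|\lambda|>\lambda_+$. For such a sequence, Lemma~\ref{lem_away} gives
\[
\lambda(1-\chi)f_n=(1-\chi)Kf_n-(1-\chi)(K-\lambda)f_n\to0
\quad\text{in }\HG.
\]
Hence $g_n=\chi f_n\in X$ satisfies $f_n-g_n\to0$, so that
$g_n\rightharpoonup0$ and $(K-\lambda)g_n\to0$. By
Propositions~\ref{prop_sector}(i) and~\ref{prop_transfer},
\[
(|\lambda|-\lambda_+)\,[g_n]\le[(K_W-\lambda)g_n]\to0.
\]
It follows from~(\ref{equiv}) that $g_n\to0$ in $\HG$. Then $f_n\to0$ as
well, a contradiction.
\end{pf}

\subsection{Curvilinear polygons}

The proof of~(\ref{main}) is complete. One more application of
Lemma~\ref{lem_kernel} recovers the general result of~\cite{PP2}.

\begin{theorem}
Let $\Gamma$ be a Jordan curve made of finitely many compact $\mathcal C^2$
arcs, which meet at interior angles $\alpha_1,\dots,\alpha_N\in(0,2\pi)$.
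Then on $\HG$,
\[
\se(K)=[-b,b],\qquad b=\max_j\frac12\Big|1-\frac{\alpha_j}{\pi}\Big|.
\]
\end{theorem}

\begin{pf}
Replacing $\alpha$ by $2\pi-\alpha$ changes $m$ into $-m$, and $m=0$ when
$\alpha=\pi$. Proposition~\ref{prop_sector} therefore holds for all
$\alpha\in(0,2\pi)$, with $\lambda_\pm=\pm\frac12|1-\alpha/\pi|$.

Near the $j$-th vertex, let $\gamma$ and $\gamma_0$ be the positively
oriented arclength parametrizations of $\Gamma$ and of the boundary $W$ of
its tangent sector, with the vertex at $s=0$. We identify $\gamma(s)$ with
$\gamma_0(s)$ for $|s|\le\rho$, and define $\chi_j$ and $X_j$ as before. We
take $\rho$ small, so that in particular the $N$ arcs $|s|\le\rho$ are
disjoint. The proof of Lemma~\ref{lem_away} shows that $(1-\sum_j\chi_j)K$
is compact on $\HG$, and that $(1-\chi_j)K$ is compact from $X_j$ to $\HG$.

The proof of Proposition~\ref{prop_transfer} then goes through if
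$\chi_j(K-K_W)$, which no longer vanishes, is compact on $X_j$. We
check~(\ref{bounds}) for the difference of the two kernels at parameters
$s,s'\in[-\rho,\rho]$. If $s$ and $s'$ have the same sign, the kernel of
$K_W$ is zero and the estimate on $\mathcal C^2$ arcs applies. Otherwise,
let $d=|s-s'|=|s|+|s'|$. We have
\begin{gather*}
|\gamma_0(s)-\gamma_0(s')|\ge d\sin(\alpha_j/2),\\
\gamma(s)-\gamma_0(s)=O(s^2),\qquad \gamma'(s)-\gamma_0'(s)=O(|s|).
\end{gather*}
Passing from $\gamma_0$ to $\gamma$ thus multiplies each of $\tau_x$,
$\tau_y$ and $y-x$ in~(\ref{kernel}) by $1+O(d)$. This changes $k$ by $O(1)$
and $\partial_xk$ by $O(1/d)$. For $s'\ne0$ both kernels are continuous
across $s=0$, so Lemma~\ref{lem_kernel} applies. Hence
Proposition~\ref{prop_transfer} holds at each vertex, and the proof of
Theorem~\ref{thm_in} gives $[-b,b]\subset\se(K)$.

Conversely, let $(f_n)$ be a singular Weyl sequence with $|\lambda|>b$. As
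in Theorem~\ref{thm_main}, $f_n-\sum_j\chi_jf_n\to0$, so that
$\sum_j(K-\lambda)(\chi_jf_n)\to0$. The $j$-th term belongs to $X_j$, up to
the error $(1-\chi_j)K(\chi_jf_n)\to0$. Multiplying by a smooth function
equal to $1$ on the $j$-th arc and to $0$ on the others, we see that each
term tends to $0$. Propositions~\ref{prop_sector}(i)
and~\ref{prop_transfer} give $\chi_jf_n\to0$ for every $j$. Hence $f_n\to0$,
a contradiction.
\end{pf}

\end{document}
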